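\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{theoi}{Theorem}
\newenvironment{pf}{\noindent{\bfseries Proof:}}{\ \hfill $\Box$\medskip}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\V{\mathbb{V}}
\def\W{\mathbb{W}}
\newcommand{\m}{\mathfrak m}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}
\title{The Linear Shafarevich Theorem\\ without Mixed Hodge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

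A complex manifold $Y$ is {\em holomorphically convex} when it maps
properly and holomorphically to a Stein space. There is then a unique
such map $r:Y\to S$ with $r_*\mathcal O_Y=\mathcal O_S$, the {\em
Cartan-Remmert reduction}. Its fibers are the maximal connected compact
analytic subsets of $Y$.

Shafarevich asked whether the universal covering of a projective
manifold always has this property. The first results concerned surfaces
\cite{GS,Nap}. Campana \cite{Cam} and Koll\'ar \cite{Kol} then
constructed a meromorphic substitute for the reduction. A counterexample
to the general statement has recently been announced \cite{OAI}.

For linear fundamental groups the answer is positive. Katzarkov
\cite{Kat} treated nilpotent groups. The reductive case is due to
Katzarkov and Ramachandran \cite{KR} for surfaces and to Eyssidieux
\cite{Eys} in all dimensions, see also \cite{DYK}. Starting from
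\cite{Eys}, Eyssidieux, Katzarkov, Pantev and Ramachandran \cite{EKPR}
settled the general linear case. Their theorem was extended to K\"ahler
manifolds in \cite{CCE} and to quasiprojective varieties in \cite{BBT}.
These proofs use period maps of variations of mixed Hodge structures of
the kind constructed in \cite{ES}. For surfaces Liu \cite{Liu} has given
another proof, based on Napier's criterion, and he announces there a
further paper on the general theorem.

This article gives a short proof of the main theorem of \cite{EKPR}. Our
starting point is the same as theirs, namely Eyssidieux's theorem on
reductive representations. Beyond it we use the K\"ahler identities for
harmonic bundles and classical facts on Stein spaces. We use no mixed
Hodge or mixed twistor structures, no relative completions, no period
domains, and no result of \cite{EKPR} or \cite{ES}.

To go past the reductive covering one needs holomorphic functions whose
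periods along each of its compact fibers form a discrete group. In
\cite{EKPR} the functions come from variations of Hodge structures. This
class of local systems is not stable under $\Aut(\C)$, so discreteness
requires a delicate rationality lemma, which is the heart of that paper.
For the class of all semisimple local systems rationality is obvious, as
is noted in \cite{EKPR}. What is missing there is the holomorphic
functions. Our main observation is that they are given by the contour
integral
\[
g=\frac1{2\pi i}\oint_{|\lambda|=1}
\langle e(\lambda),u_\lambda\rangle\,d\lambda .
\]
Here $\lambda$ parametrizes the usual family of flat connections of a
harmonic bundle, $u_\lambda$ is a primitive of a harmonic one-form, and
$e(\lambda)$ is a holomorphic section of the dual bundle which extends
over $\lambda=0$. Cauchy's theorem shows that $g$ is holomorphic, and the
residue formula computes its periods.

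The other ideas have precedents. The plan of treating first an abelian
covering of the reductive one, and then the higher coverings by a
strictness statement, is that of \cite{Kat,EKPR}. The normal form in
Lemma~\ref{gauge} goes back to Goldman and Millson \cite{GM} and Simpson
\cite[\S3]{Sim1}. It is restricted to subvarieties in
\cite[\S3.2]{EKPR} for variations of Hodge structures, and in
\cite[Theorem 2.6]{Liu} for extensions of semisimple local systems. The
induction in Proposition~\ref{strict} is essentially the one used by Liu.
The principle that a harmonic bundle behaves like an infinite dimensional
variation of Hodge structures is developed in \cite{DPW,Dan}. It
motivates both the integral above and Lemma~\ref{descent}, which is a form
of Birkhoff factorization; see \cite{ZZZ} for a related descent argument.

Section 1 lists the results on semisimple local systems that we quote.
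Section 2 studies their families of flat connections. Section 3 proves
strictness, and Section 4 contains the elementary remark that replaces the
rationality lemma. The main theorem is proved in Section 5. Section 6 is a
complement which the proof does not use. It treats a variant of the
subgroups that is defined in the body of \cite{EKPR}.

\subsection*{Notations}
\addcontentsline{toc}{subsection}{Notations}

Throughout, $X$ is a connected complex projective manifold,
$\Gamma=\pi_1(X,x)$, and $G$ is a reductive algebraic group over $\Q$ with
complex Lie algebra $\mathfrak g$. The covering of $X$ attached to a
subgroup $H\subset\Gamma$ is $X_H$. Objects on $X$ are pulled back to
coverings without change of notation. The letter $Z$ always denotes a
connected compact analytic subset of a covering of $X$. A representation
of $\Gamma$ is {\em trivial on $Z$} if it kills the image of $\pi_1(Z)$. An
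{\em Artin algebra} $(A,\m)$ is a finite dimensional local $\C$-algebra.
For such an $A$ we regard $G(A)$ as a complex algebraic group.

\subsection*{Statement of the Main Theorem}
\addcontentsline{toc}{subsection}{Statement of the Main Theorem}

\begin{theoi}[{\cite[Theorem 1]{EKPR}}]\label{main}\
\begin{itemize}
\item[{\bfseries(a)}] Let $H^\infty\subset\Gamma$ be the common kernel of
all representations $\Gamma\to G(A)$, for all $\C$-algebras $A$ of finite
type. Then $X_{H^\infty}$ is holomorphically convex.
\item[{\bfseries(b)}] For $k\ge1$ let $H^k$ be the common kernel of the
representations $\Gamma\to G(A)$, with $A$ an Artin algebra, for which the
unipotent radical of the Zariski closure of the image has at most $k$
steps. These normal subgroups satisfy
$H^1\supset H^2\supset\cdots\supset H^\infty$, and every $X_{H^k}$ is
holomorphically convex.
\end{itemize}
More generally, $X_H$ is holomorphically convex for every subgroup $H$
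with $H^\infty\subset H\subset H^1$.
\end{theoi}

\noindent{\bfseries Remarks.} {\em If $\Gamma$ embeds in $GL_n(\C)$, then
$H^\infty$ is trivial for $G=GL_n$, so the universal covering of $X$ is
holomorphically convex.

The proof shows that the fibers of the Cartan-Remmert reduction of $X_H$
have images in $X$ that do not depend on $H$. Thus the Shafarevich
morphism is the same for all $1\le k\le\infty$.

The theorem also holds for the groups $\widetilde{H^k_M}$ defined in
\cite[\S3.1]{EKPR} by means of variations of Hodge structures, see
Theorem~\ref{variant}.}

\section{Semisimple local systems}

\subsection{Basic facts}

A representation $\sigma:\Gamma\to G(\C)$ is {\em reductive} if the Zariski
closure of its image is reductive. These are exactly the points of the
affine scheme $\Hom(\Gamma,G)$ whose conjugation orbit is closed
\cite{Ric}. The local systems attached to such a $\sigma$ by
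representations of $G$ are semisimple. The adjoint one is denoted by
$\mathfrak g_\sigma$.

Let $\V=(E,D)$ be a semisimple complex local system, viewed as a flat
bundle. By \cite{Cor} it has a harmonic metric. This gives a decomposition
\[
D=\partial+\bar\partial+\theta+\theta^*,
\]
where $\partial+\bar\partial$ is a unitary connection, $\theta$ is an
$\End(E)$-valued $(1,0)$-form and $\theta^*$ is its adjoint. Put
$D'=\partial+\theta^*$ and $D''=\bar\partial+\theta$. We quote the
following from \cite[\S\S1--2]{Sim1}.
\begin{itemize}
\item[(H1)] We have $D'^2=D''^2=D'D''+D''D'=0$. The operators $D'$ and
$D''$ kill flat sections. They are compatible with sums, tensor products,
duals and pull-back by morphisms of projective manifolds. Complex
conjugation exchanges them.
\item[(H2)] Harmonic forms are killed by $D'$ and $D''$. A $D$-closed form
is the sum of a harmonic form and a $D$-exact form. The same holds with
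$D''$ in place of $D$.
\item[(H3)] A form which is $D'$-closed and $D''$-exact lies in the image
of $D''D'$.
\end{itemize}

\subsection{The reductive covering}

Let $H^0$ be the common kernel of all reductive representations
$\Gamma\to G(\C)$, and put $X_0=X_{H^0}$. The reductive representations
form a constructible set defined over $\Q$, so it would make no difference
to use only those defined over $\overline\Q$.

\begin{theo}[Eyssidieux \cite{Eys}]\label{reductive}
The manifold $X_0$ is holomorphically convex.
\end{theo}

From now on $r:X_0\to S$ is its Cartan-Remmert reduction. A fiber
$Z=r^{-1}(s)$ is a deformation retract of one of its neighborhoods, and $r$
is proper with connected fibers. Therefore:
\begin{itemize}
\item[(N)] For every small enough connected open neighborhood $U$ of $s$,
the set $r^{-1}(U)$ is connected, and $\pi_1(r^{-1}(U))$ and $\pi_1(Z)$ have
the same image in $\pi_1(X_0)$.
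\end{itemize}
The same is true for any other Cartan-Remmert reduction.

\section{Flat connections attached to a semisimple local system}

\subsection{Definition, basic properties}

Let $\V=(E,D)$ be semisimple and let $\alpha$ be a harmonic one-form with
values in $E$. For $\lambda\in\C^*$ put
\[
D_\lambda=\partial+\bar\partial+\lambda^{-1}\theta+\lambda\theta^*,
\qquad
\alpha_\lambda=\lambda^{-1}\alpha^{1,0}+\alpha^{0,1}.
\]
If $m_\lambda$ multiplies $(p,q)$-forms by $\lambda^{-p}$, then
$D_\lambda=m_\lambda(D''+\lambda D')m_\lambda^{-1}$ and
$\alpha_\lambda=m_\lambda\alpha$. So (H1) and (H2) give
\begin{equation}\label{closed}
D_\lambda^2=0,\qquad D_\lambda\alpha_\lambda=0 .
\end{equation}
Write $\V_\lambda=(E,D_\lambda)$. For $|\lambda|=1$ the metric is still
harmonic for $D_\lambda$, so $\V_\lambda$ is semisimple. We call
$\V\mapsto\V_\lambda$, $|\lambda|=1$, the {\em circle action}. Corlette's
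theorem holds for principal $G$-bundles. Hence the same formula takes a
reductive $\sigma:\Gamma\to G(\C)$ to a reductive
$\sigma_\lambda:\Gamma\to G(\C)$, compatibly with the associated local
systems. In particular
$(\mathfrak g_\sigma)_\lambda=\mathfrak g_{\sigma_\lambda}$.

The operator $D_\lambda^{0,1}=\bar\partial+\lambda\theta^*$ is integrable
and holomorphic in $\lambda$, including at $\lambda=0$. It makes the
pull-back of $E$ to $X\times\C$ a holomorphic vector bundle, which we
denote by $\cE$.

\subsection{Restriction to compact subspaces}

Choose a resolution of singularities $\nu:\hat Z\to Z$, where $\hat Z$ is a
projective manifold, possibly disconnected. A path in $Z$ is {\em
admissible} if it is a finite concatenation of images of smooth paths in
$\hat Z$.

\begin{lem}\label{restrict}
Every path in $Z$ is homotopic, with fixed ends, to an admissible one. If
$\V$ is semisimple and trivial on $Z$, then the following hold in a flat
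frame of $\V$ over $Z$.
\begin{enumerate}
\item On $\hat Z$ the operators $D'$ and $D''$ are the ordinary $\partial$
and $\bar\partial$, and $\nu^*\theta=\nu^*\theta^*=0$. The frame is flat
over $Z$ for every $D_\lambda$.
\item If $\alpha$ is a harmonic one-form on $X$, the coordinates of
$\nu^*\alpha$ are harmonic. A linear combination of them vanishes if and
only if it has zero periods along all admissible loops in $Z$.
\item If $\beta$ is a smooth section of $E$ and $\nu^*D''\beta$ is closed,
then $\nu^*D''\beta=0$.
\end{enumerate}
\end{lem}

\begin{pf}
Let $W\subset Z$ be open and connected. Consider the set of points that
can be reached from a given point by admissible paths in $W$. This set and
its complement are images of unions of components of $\nu^{-1}(W)$. As
$\nu$ is proper, both are closed in $W$, so the complement is empty. Since
$Z$ is locally contractible, the first assertion follows by subdividing the
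path.

By (H1), the frame is killed on $\hat Z$ by $D'$ and $D''$. Separating
types gives $\nu^*\theta=\nu^*\theta^*=0$. So all the $D_\lambda$ have the
same parallel transport along admissible paths, which proves 1. For 2, the
form $\nu^*\alpha$ is killed by $\partial$ and $\bar\partial$, so it is
harmonic, and an exact harmonic form is zero. In 3, the function
$\nu^*\beta$ is pluriharmonic on the compact manifold $\hat Z$, hence
locally constant.
\end{pf}

\subsection{Descent to the Stein quotient}

\begin{lem}\label{descent}
Assume that $\V_\lambda$ is trivial on $X_0$ for all $|\lambda|=1$. Then,
over $X_0\times\C$, the dual bundle $\cE^*$ is generated by finitely many
global holomorphic sections.
\end{lem}

\begin{pf}
The monodromy of $D_\lambda$ is holomorphic in $\lambda$, so $\V_\lambda$
is trivial on $X_0$ for all $\lambda\in\C^*$. Fix a fiber $Z=r^{-1}(s)$, a
point $z\in Z$ and a basis of $E_z$. Extend the basis to a $D_\lambda$-flat
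frame $f(\cdot,\lambda)$ on $X_0$. Then $f$ is a holomorphic frame of $\cE$
over $X_0\times\C^*$. Extend $\cE$ to $X_0\times\mathbb P^1$ by declaring
$f$ to be a frame at $\lambda=\infty$ as well.

For $y\in Z$, the basis $f(y,\lambda)$ of $E_y$ does not depend on
$\lambda$, by Lemma~\ref{restrict}.1. So $\cE$ is trivial on
$\{y\}\times\mathbb P^1$. Triviality is an open condition in a family of
bundles on $\mathbb P^1$. It therefore holds for all $y\in r^{-1}(U)$,
where $U$ is a neighborhood of $s$. By Grauert's base change theorem, the
restriction of $\cE$ to $r^{-1}(U)\times\mathbb P^1$ is pulled back from
$r^{-1}(U)$. It is trivial along $\lambda=\infty$, hence trivial.

Since $(r\times\mathrm{id})_*\mathcal O_{X_0\times\C}=\mathcal
O_{S\times\C}$, it follows that $\cE$ is the pull-back of a vector bundle on
$S\times\C$. So is $\cE^*$. Finally, a vector bundle on a finite
dimensional Stein space is generated by finitely many sections \cite{Kri}.
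\end{pf}

\section{Subgroups of $\pi_1(X,x)$ attached to local systems}

\subsection{Definitions}\label{defs}

Let $\cV$ be a class of semisimple local systems on $X$, all trivial on
$X_0$. For $\V\in\cV$, a class $c\in H^1(X,\V)=H^1(\Gamma,\V_x)$ restricts
to a homomorphism $c:H^0\to\V_x$, and
\begin{equation}\label{equiv}
c(\delta\gamma\delta^{-1})=\delta\cdot c(\gamma)
\qquad(\gamma\in H^0,\ \delta\in\Gamma).
\end{equation}

\begin{defi}
Let $H_\cV\subset H^0$ be the common kernel of all these homomorphisms, and
put $\Lambda=H^0/H_\cV$. For a fiber $Z$ of $r$, let $\Lambda_Z$ be the
image of $\pi_1(Z)$ in $\Lambda$.
\end{defi}

The subgroup $H_\cV$ is normal in $\Gamma$ by \eqref{equiv}. The Galois
group $\Lambda$ of $X_{H_\cV}\to X_0$ is abelian and torsion free. Its
subgroups $\Lambda_Z$ are finitely generated, hence free.

\subsection{Strictness}

Let $L\subset GL_n$ be a complex algebraic group with Lie algebra
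$\mathfrak l$. Let $\sigma:\Gamma\to L(\C)$ define a semisimple local system
$(E,D)$ of rank $n$. The adjoint local system $\mathfrak l_\sigma$ is a
direct summand of $\End(E)$, so it is semisimple and stable under $D'$ and
$D''$. Let $\rho:\Gamma\to L(A)$ be a {\em deformation} of $\sigma$. This
means that $A$ is an Artin algebra and $\rho\equiv\sigma$ modulo $\m$.

\begin{lem}\label{gauge}
Up to conjugation in $L(A)$, the representation $\rho$ is the monodromy of
a flat connection $D+\omega$ on $E\otimes A$, where $\omega$ is a one-form
with values in $\mathfrak l_\sigma\otimes\m$ and $D''\omega=0$.
\end{lem}

\begin{pf}
The kernel of $L(A)\to L(\C)$ is contractible. So the flat principal bundle
of $\rho$ is, as a smooth bundle, induced from that of $\sigma$. This gives
a form $\omega$ with the right monodromy and with
$D\omega+\omega\wedge\omega=0$.

Suppose that $D''\omega\equiv0$ modulo $\m^j$, which is true for $j=1$.
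Then
\[
D'D''\omega=-D''D\omega=D''\omega\wedge\omega-\omega\wedge D''\omega
\equiv0\pmod{\m^{j+1}}.
\]
By (H3) there is a section $\varphi$ of $\mathfrak l_\sigma\otimes\m^j$ with
$D''\omega\equiv D''D'\varphi$ modulo $\m^{j+1}$. Modulo $\m^{j+1}$, the
gauge transformation $\exp\varphi$ replaces $\omega$ by $\omega-D\varphi$,
which is $D''$-closed. Since $\m$ is nilpotent, we conclude by induction.
\end{pf}

By (H2) we can write $\omega=h+D''\beta$ with $h$ harmonic.

\begin{prop}\label{strict}
Assume that $\sigma$ is trivial on $Z$. Then $\rho$ is trivial on $Z$ if and
only if $\nu^*\omega=0$. Both conditions hold if the map
$H^1(X,\mathfrak l_\sigma)\to H^1(Z,\mathfrak l_\sigma)$ is zero.
\end{prop}

\begin{pf}
If $\nu^*\omega=0$, then $D+\omega$ and $D$ have the same holonomy along
admissible loops, so $\rho$ is trivial on $Z$.

Now assume either that $\rho$ is trivial on $Z$ or that the map on $H^1$ is
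zero. We show by induction that $\nu^*\omega\equiv0$ modulo $\m^j$, the case
$j=1$ being clear. Assume this for $j$ and compute modulo $\m^{j+1}$. By
flatness $\nu^*\omega$ is closed. So is $\nu^*h$, and
Lemma~\ref{restrict}.3 gives $\nu^*\omega\equiv\nu^*h$. The holonomy of
$D+\omega$ along an admissible loop $\gamma$ is therefore
$1-\int_\gamma h$. Under either assumption all the periods $\int_\gamma h$
vanish modulo $\m^{j+1}$. By Lemma~\ref{restrict}.2 we get
$\nu^*\omega\equiv\nu^*h\equiv0$.
\end{pf}

\subsection{Reduction to deformations of reductive representations}

\begin{lem}\label{krull}
If $\gamma\in\Gamma$ is killed by every deformation $\Gamma\to G(A)$ of
every reductive representation, then $\gamma\in H^\infty$.
\end{lem}

\begin{pf}
Embed $G$ in $GL_n$. Let $B$ be the coordinate ring of $\Hom(\Gamma,G)$ over
$\C$ and let $\rho^u:\Gamma\to G(B)$ be the universal representation. We
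must show that the ideal $I\subset B$ generated by the entries of
$\rho^u(\gamma)-1$ is zero. This ideal is stable under conjugation, so the
support of the $B$-module $I$ is closed and stable under conjugation. If
$I\neq0$, the support contains a closed orbit, hence a reductive
representation. Let $\mathfrak n$ be its maximal ideal. The hypothesis,
applied to $A=B/\mathfrak n^j$, gives $I\subset\mathfrak n^j$ for all $j$.
By Krull's intersection theorem $I_{\mathfrak n}=0$, a contradiction.
\end{pf}

\section{Rationality}

Let $\V$ be a local system on $X$ which is trivial on $Z$. Restrict the
classes in $H^1(X,\V)$ to $Z$ and take their coordinates in a flat frame.
These coordinates span a subspace $P_Z(\V)\subset H^1(Z,\C)$. For a class
$\cV$ as in \S\ref{defs}, put $P_Z(\cV)=\sum_{\V\in\cV}P_Z(\V)$.

\begin{defi}
The class $\cV$ is {\em rational} if $P_Z(\cV)$ is defined over $\Q$ for
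every fiber $Z$ of $r$.
\end{defi}

A subspace of $H^1(Z,\Q)\otimes\C$ which is stable under $\Aut(\C)$ is
defined over $\Q$. So $\cV$ is rational as soon as it is stable under the
action of $\Aut(\C)$ on monodromy matrices.

\begin{lem}\label{oneclass}
Let $\cV$ be rational. There are a finite direct sum $\V$ of members of
$\cV$ and a class $c\in H^1(X,\V)$ such that the $\R$-linear map
$c:\Lambda_Z\otimes\R\to\V_x$ is injective for every fiber $Z$ of $r$.
\end{lem}

\begin{pf}
Fix $Z$. The group $\Lambda_Z$ is the quotient of $H_1(Z,\Z)$ by the
annihilator of $P_Z(\cV)$. As $P_Z(\cV)$ is defined over $\Q$, it equals
$\Hom(\Lambda_Z,\C)$. Hence finitely many classes are jointly injective on
$\Lambda_Z\otimes\R$.

Take $U$ as in (N). The same classes work for every fiber
$Z'\subset r^{-1}(U)$, because $\Lambda_{Z'}\subset\Lambda_Z$. By
\eqref{equiv} they also work for the $\Gamma$-translates of $Z'$. Since $X$
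is compact, it is covered by the images of finitely many sets $r^{-1}(U)$.
Let $c$ be the direct sum of the classes chosen for these sets.
\end{pf}

\section{Construction of the Cartan-Remmert reduction}

\subsection{Preliminary considerations}

A covering of a Stein space is Stein. We use the following classical
extension of this fact to ramified maps.

\begin{theo}[Le Barz \cite{LB}]\label{lebarz}
Let $f:T'\to T$ be a morphism of second countable complex spaces, with $T$
Stein. Assume that $T$ is covered by open sets $U$ such that $f^{-1}(U)$ is
a disjoint union of open sets, each of which is finite over $U$. Then $T'$
is Stein.
\end{theo}

\begin{coro}\label{criterion}
Let $f:Y\to T$ be a holomorphic map from a connected manifold to a Stein
space. Assume that $T$ is covered by open sets $U$ such that every
connected component of $f^{-1}(U)$ is proper over $U$. Then $Y$ is
holomorphically convex.
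\end{coro}

\begin{pf}
The Stein factorizations of these proper maps are canonical, so they glue
to a factorization $Y\to T'\to T$. The first map is proper and
Theorem~\ref{lebarz} applies to the second.
\end{pf}

\begin{coro}\label{cover}
Let $Y$ be a holomorphically convex manifold with reduction $q:Y\to T$. Let
$Y'\to Y$ be a connected covering which is trivial over every fiber of $q$.
Then $Y'$ is holomorphically convex, and the fibers of its reduction are
the lifts of the fibers of $q$.
\end{coro}

\begin{pf}
By (N) the covering is trivial over $q^{-1}(U)$ for small $U$. Apply
Corollary~\ref{criterion} and its proof to $Y'\to T$.
\end{pf}

\subsection{Holomorphic convexity of the abelian covering}

\begin{prop}\label{abelian}
Let $\cV$ be a class of semisimple local systems which are trivial on
$X_0$. If $\cV$ is rational and stable under the circle action, then
$Y=X_{H_\cV}$ is holomorphically convex.
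\end{prop}

\begin{pf}
Take $(\V,c)$ from Lemma~\ref{oneclass}. For $|\lambda|=1$ the local system
$\V_\lambda$ is a sum of members of $\cV$. So it is trivial on $X_0$, and
every class in $H^1(X,\V_\lambda)$ vanishes on $Y$. The same is true of
$(\overline\V)_\lambda=\overline{\V_\lambda}$. Replacing $(\V,c)$ by
$(\V\oplus\overline\V,c\oplus\bar c)$, we may thus assume that $\V$ and $c$
are real. The harmonic representative $\alpha$ of $c$ is then real too.

\smallskip
{\em The functions.} Fix $y_0\in Y$. For $|\lambda|=1$ the form
$\alpha_\lambda$ is $D_\lambda$-closed by \eqref{closed}, hence exact on
$Y$. So there is a unique section $u_\lambda$ of $E$ over $Y$ with
\[
D_\lambda u_\lambda=\alpha_\lambda,\qquad u_\lambda(y_0)=0 .
\]
It depends smoothly on $\lambda$. By Lemma~\ref{descent}, there are
holomorphic sections $e_1,\dots,e_N$ generating $\cE^*$ over $X_0\times\C$.
Define $g=(g_1,\dots,g_N):Y\to\C^N$ by
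\[
g_j(y)=\frac1{2\pi i}\oint_{|\lambda|=1}
\langle e_j(y,\lambda),u_\lambda(y)\rangle\,d\lambda .
\]
We have $D_\lambda^{0,1}e_j=0$ and $D_\lambda^{0,1}u_\lambda=\alpha^{0,1}$.
Therefore
\[
\bar\partial g_j=\frac1{2\pi i}\oint_{|\lambda|=1}
\langle e_j(\cdot,\lambda),\alpha^{0,1}\rangle\,d\lambda=0,
\]
because the integrand is an entire function of $\lambda$. So $g$ is
holomorphic.

\smallskip
{\em Their periods.} For $\gamma\in\Lambda$ the section
$c_\lambda(\gamma)=\gamma^*u_\lambda-u_\lambda$ is $D_\lambda$-flat. As
$\V_\lambda$ is trivial on $X_0$, this section comes from $X_0$ and is
additive in $\gamma$. Hence the holomorphic map $g\circ\gamma-g$ comes from
$X_0$, and so from $S$. If $p:Y\to S$ is the projection, we obtain
\begin{equation}\label{period}
g(\gamma y)=g(y)+\chi_{p(y)}(\gamma),
\end{equation}
where $\chi_s(\gamma)\in\C^N$ is additive in $\gamma$ and holomorphic in
$s\in S$.

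Fix $s\in S$ and a point $z$ of $Z=r^{-1}(s)$. Represent
$\gamma\in\Lambda_Z$ by an admissible loop in $Z$ based at $z$. By
Lemma~\ref{restrict}.1, one frame over $Z$ is flat for all the $D_\lambda$.
Integrating in this frame, we find
\[
c_\lambda(\gamma)(z)=\int_\gamma\alpha_\lambda
=\lambda^{-1}a(\gamma)+\overline{a(\gamma)},
\qquad\text{where }a(\gamma)=\int_\gamma\alpha^{1,0}\in E_z .
\]
In particular $a$ is a well defined homomorphism on $\Lambda_Z$. Extend it
$\R$-linearly to $\Lambda_Z\otimes\R$. The extension is injective, because
$a+\bar a$ is the map $c$ of Lemma~\ref{oneclass}, transported to $E_z$. By
the residue formula,
\[
\chi_s(\gamma)=\big(\langle e_j(z,0),a(\gamma)\rangle\big)_{1\le j\le N}.
\]
The $e_j(z,0)$ span $E_z^*$. Hence $\chi_s$ is injective on
$\Lambda_Z\otimes\R$.

\smallskip
{\em Properness.} Fix a norm on $\Lambda_Z\otimes\R$. By continuity there
are $\epsilon>0$ and a neighborhood $U$ of $s$ as in (N) such that
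\[
|\chi_{s'}(\gamma)|\ge\epsilon\|\gamma\|
\qquad(s'\in U,\ \gamma\in\Lambda_Z).
\]
A connected component $W$ of $p^{-1}(U)$ is a Galois covering of
$r^{-1}(U)$ with group $\Lambda_Z$. If $K\subset U$ is compact, then
$W\cap p^{-1}(K)=\Lambda_Z\cdot C$ for some compact set $C$. By
\eqref{period},
\[
|g(\gamma y)|\ge\epsilon\|\gamma\|-\max_C|g|
\qquad(y\in C,\ \gamma\in\Lambda_Z).
\]
So $(p,g):W\to U\times\C^N$ is proper. Corollary~\ref{criterion}, applied to
$(p,g):Y\to S\times\C^N$, finishes the proof.
\end{pf}

\subsection{Proof of Theorem \ref{main}}

Let $\cV$ be the class of all $\mathfrak g_\sigma$, with
$\sigma:\Gamma\to G(\C)$ reductive. It is stable under the circle action.
Since $G$ is defined over $\Q$, it is also stable under $\Aut(\C)$, hence
rational. By Proposition~\ref{abelian}, $Y=X_{H_\cV}$ is holomorphically
convex.

Let $\sigma$ be reductive and let $c$ be a cocycle with values in
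$\mathfrak g_\sigma$. They define a representation
$(1+\varepsilon c)\sigma$ in
$G(\C[\varepsilon]/\varepsilon^2)=\mathfrak g\rtimes G(\C)$. The unipotent
radical of the Zariski closure of its image lies in $\mathfrak g$, so it is
abelian. The common kernel of these representations is $H_\cV$. Hence
\[
H^\infty\subset\cdots\subset H^2\subset H^1\subset H_\cV ,
\]
where all inclusions but the last are immediate from the definitions.

Let $Z$ be a fiber of the Cartan-Remmert reduction of $Y$. By the
definition of $H_\cV$, every reductive $\sigma$ is trivial on $Z$ and the
map $H^1(X,\mathfrak g_\sigma)\to H^1(Z,\mathfrak g_\sigma)$ is zero. By
Proposition~\ref{strict} with $L=G$, every deformation of $\sigma$ is trivial
on $Z$. By Lemma~\ref{krull}, $\pi_1(Z)$ maps into the normal subgroup
$H^\infty$.

Thus for $H^\infty\subset H\subset H_\cV$ the covering $X_H\to Y$ is trivial
over every such $Z$. Corollary~\ref{cover} shows that $X_H$ is
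holomorphically convex and identifies the fibers of its reduction.
\hfill$\Box$

\section{Complement: subgroups attached to variations of Hodge structures}

For this section only, we need Simpson's $\C^*$-action on character
varieties \cite{Sim1}, \cite[\S9]{Sim2}. Let $\sigma$ be a reductive
representation in a reductive group. Multiplying its Higgs field by
$t\in\C^*$ gives a reductive representation $\sigma^t$, compatibly with the
associated local systems. As $t\to0$, the class of $\sigma^t$ converges in
the character variety to a fixed point $\sigma^0$. The fixed points are the
representations that underlie complex variations of Hodge structures.

Let $\cT$ be the class of direct summands of the local systems
$\tau\circ\sigma$, where $\sigma:\Gamma\to G^m(\C)$ is reductive, $m\ge1$,
and $\tau$ is a representation of $G^m$. Let $\cT^{VHS}$ be the subclass
obtained from the fixed points $\sigma$. Both classes consist of semisimple
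local systems trivial on $X_0$. Both are stable under sums, tensor
products, duals and the circle action. The class $\cT$ is also stable under
$\Aut(\C)$.

In \cite[\S3.1]{EKPR}, the group $\widetilde{H^k_M}$ is defined as the
intersection of $H^0$ with the kernels of the versal deformations,
truncated at order $k$, of all $\V\in\cT^{VHS}$. The group
$\widetilde{H^\infty_M}$ is the intersection of these over all $k$.

\begin{theo}\label{variant}
If $\widetilde{H^\infty_M}\subset H\subset\widetilde{H^1_M}$, then $X_H$ is
holomorphically convex.
\end{theo}

Since variations of Hodge structures are built into this definition, we now
do need the statement of the rationality lemma of \cite{EKPR}. It follows
from Section 3, again without mixed Hodge theory.

\begin{lem}\label{comparison}
For every fiber $Z$ of $r$ we have $P_Z(\cT^{VHS})=P_Z(\cT)$. In particular
$\cT^{VHS}$ is rational.
\end{lem}

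\begin{pf}
Fix $\sigma$ and $\tau$. For $t\in\C$ put $\W^t=\tau\circ\sigma^t$, and let
$n$ be its rank. Put $P=P_Z(\W^0)$. It is enough to show that
$P_Z(\W^1)\subset P$.

As in Lemma~\ref{restrict}.2, pull-back identifies $P_Z(\cT)$ with a space of
harmonic forms on $\hat Z$. Let $t\in\C^*$ act on one-forms by
$t\cdot\eta=t\eta^{1,0}+\eta^{0,1}$. We claim that
\begin{equation}\label{scale}
t\cdot P_Z(\W^1)\subset P_Z(\W^t).
\end{equation}
The Higgs bundles of $\W^1$ and $\W^t$ have the same underlying holomorphic
bundle. By Lemma~\ref{restrict}.1 the two local systems have the same flat
sections over $Z$, namely the continuous sections that are holomorphic on
$\hat Z$. If $\alpha$ is harmonic for $\W^1$, then $t\cdot\alpha$ is killed
by $\bar\partial+t\theta$. By (H2) it differs from a harmonic form for $\W^t$
by some $(\bar\partial+t\theta)\beta$. This difference is closed on $\hat Z$,
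so it vanishes there by Lemma~\ref{restrict}.3. This proves \eqref{scale}.
Applied to the fixed point $\sigma^0$, the claim shows that $P$ is stable
under $\C^*$.

Suppose that $P_Z(\W^1)\not\subset P$. By \eqref{scale},
$P_Z(\W^t)\not\subset P$ for all $t\neq0$. Consider the pairs $(\rho,c)$,
where $\rho:\Gamma\to GL_n(\C)$ is trivial on $Z$ and $c$ is a
$\rho$-cocycle with $c|_Z\notin P\otimes\C^n$. They form a constructible
set. Its projection $\mathcal B$ to $\Hom(\Gamma,GL_n)$ is stable under
conjugation and contains $\W^t$ for $t\ne0$. The Zariski closure of
$\mathcal B$ has closed image in the character variety, so it contains the
closed orbit of $\W^0$.

Choose a curve through $\W^0$ whose general point lies in $\mathcal B$, and
a curve of pairs dominating it. This gives a representation $\rho$ over
$\C[[\varepsilon]]$ which reduces to $\W^0$ and is trivial on $Z$, and a
cocycle $c$ over $\C((\varepsilon))$ with
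$c|_Z\notin P\otimes\C((\varepsilon))^n$. Multiply $c$ by a power of
$\varepsilon$ and truncate at a high order. We obtain a pair $(\rho,c)$ over
an Artin algebra $A$, with $c\equiv0$ modulo $\m$ and
$c|_Z\notin P\otimes A^n$.

This pair is a deformation of $\W^0\oplus\C$ in the affine group
$L=\C^n\rtimes GL_n\subset GL_{n+1}$. Lemma~\ref{gauge} represents it by a
$D''$-closed form $(\omega_1,\omega_2)$ with values in
$(\End(\W^0)\oplus\W^0)\otimes\m$. Since $\rho$ is trivial on $Z$,
Proposition~\ref{strict} gives $\nu^*\omega_1=0$. By flatness
$\nu^*\omega_2$ is then closed. By Lemma~\ref{restrict}.3 it equals
$\nu^*h_2$, where $h_2$ is the harmonic part of $\omega_2$. So $\pi_1(Z)$ acts
by the translations $-\int_\gamma h_2$, which define an element of
$P\otimes A^n$. This property is preserved by conjugation in $L(A)$. Hence
$c|_Z\in P\otimes A^n$, a contradiction.
\end{pf}

\noindent{\bfseries Proof of Theorem~\ref{variant}:}
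Put $\cV=\cT^{VHS}$. By Lemma~\ref{comparison} and
Proposition~\ref{abelian}, $Y=X_{H_\cV}$ is holomorphically convex. The
first order deformations of $\V\in\cV$ are given by $H^1(X,\End(\V))$.
Moreover $\End(\V)\in\cV$, and $\V$ is a summand of $\End(\V\oplus\C)$.
Therefore $\widetilde{H^1_M}=H_\cV$.

Let $Z$ be a fiber of the reduction of $Y$. By Proposition~\ref{strict} with
$L=GL(\V_x)$, every deformation of every $\V\in\cV$ is trivial on $Z$. So
$\pi_1(Z)$ maps into the normal subgroup $\widetilde{H^\infty_M}$, and
Corollary~\ref{cover} applies to $X_H\to Y$. \hfill$\Box$

\end{document}
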